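\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\pp}{\mathsf p}
\newcommand{\VV}{\mathsf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\CbE}{{\rm C}\beta{\rm E}}

\begin{document}

\title[Finite size effects in quantum chaos]{Finite size effects for spacing distributions in quantum chaos: networks of cavities and the effective matrix size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spacings of the Riemann zeros are conjectured to deviate from their random matrix limit in the same way as those of a CUE matrix of a certain effective size, which is computed from the primes. We prove the corresponding law for a class of chaotic quantum systems, in each of Dyson's three symmetry classes. The systems are bipartite networks of chaotic cavities with $N$ channels. To order $N^{-2}$ their spacing distributions, with or without thinning, are those of the circular ensemble of formal size $N/\sqrt{12\Lambda}$. The constant $\Lambda$ is obtained from the classical periodic orbits by the rule that is applied to the primes. The law holds for the ensemble of networks, and also for typical individual quantum graphs with nearly equal edge lengths. It includes the Kravtsov--Mirlin correction for diffusive lattices. To all orders in $1/N$, the counting statistics of the network are obtained from those of the circular ensemble by a single differential operator.
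\end{abstract}

\maketitle

\section{Introduction}

Random matrix theory predicts the limiting local statistics of a chaotic quantum spectrum from its time reversal symmetry alone \cite{BGS}. The Riemann zeros suggest that it predicts more, namely the shape of the leading deviation from the limit. Only the amplitude of the deviation appears to depend on the system.

To describe this, let $p^{\CbE}_\xi(k;s)$ be the density of the $k$-th next neighbour spacing in the circular ensemble of size $N$, with $\beta=1,2,4$ for the COE, CUE and CSE. The eigen-angles are scaled to unit mean spacing and then retained independently with probability $\xi$; the case $k=0$ refers to consecutive points. Following work of Forrester and Mays \cite{FM} on the CUE, Bornemann, Forrester and Mays \cite{BFM} studied the expansion
\begin{equation}\label{exp}
p^{\CbE}_\xi(k;s)=p_{\beta,\xi}(k;s)+\frac1{N^2}\,r_{\beta,\xi}(k;s)+O(N^{-4}),
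\end{equation}
and characterised the correction by Fredholm determinants and Painlev\'e transcendents. Forrester and Shen \cite{FS} later showed, for all three values of $\beta$ and at the level of generating functions, that
\begin{equation}\label{FS}
r_{\beta,\xi}(k;s)=-\frac1{6\beta}\frac{d^2}{ds^2}\Big(s^2p_{\beta,\xi}(k;s)\Big).
\end{equation}

For the Riemann zeros at height $E$, Bogomolny, Bohigas, Leboeuf and Monastra \cite{BBLM} proposed that \eqref{exp} applies with $\beta=2$ and with $N$ replaced by $\log(E/2\pi)/\sqrt{12\Lambda_\zeta}$. Their starting point was the conjectured pair correlation of Bogomolny and Keating \cite{BK}, and their constant $\Lambda_\zeta=1.573\ldots$ is determined by
\begin{equation}\label{primes}
\sum_p\sum_{r\ge1}\frac{\log^2p}{p^{r(1+x)}}=\frac1{x^2}-\Lambda_\zeta+O(x),\qquad x\to0^+ .
\end{equation}
The agreement with Odlyzko's data is excellent \cite{BBLM,FM,BFM}. In the language of quantum chaos, $\log(E/2\pi)$ is the Heisenberg time and \eqref{primes} is a sum over classical periodic orbits. One is therefore led to ask whether the same rule governs chaotic quantum systems.

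For the two-point function of a disordered metal, a correction of this shape was derived by Kravtsov and Mirlin \cite{KM} from the supersymmetric sigma model; see also \cite{AA}, and \cite{GA} for quantum graphs. These derivations are not rigorous. The rigorous results that we know concern the limit. They include bulk universality for block band matrices \cite{Sh,YY}, and the characterisation of the limit by loop equations \cite{BH}. For quantum graphs with Haar distributed vertex matrices, a model due to Kottos and Schanz \cite{KSc}, Maltsev and Osman \cite{MO} recently obtained the variance of mesoscopic linear statistics. None of these results resolves a term of order $N^{-2}$ on the scale of the level spacing. The purpose of this paper is to do so.

\subsection{Networks of cavities}
Let $\mathcal A$ and $\mathcal B$ be two partitions of the set of channels $[N]=\{1,\dots,N\}$. Their blocks are called cavities. Cavities $A\in\mathcal A$ and $B\in\mathcal B$ are joined by the channels in $A\cap B$, and a nonempty set of this form is called a bundle. We assume that the resulting bipartite graph is connected, and that every bundle has at least $\delta N$ channels. The parameter $\delta$ may depend on $N$, and we put
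\[
\LL=\delta^{-1}\log N .
\]
Let $S_1$ and $S_2$ be block diagonal with respect to $\mathcal A$ and $\mathcal B$ respectively, with independent $\CbE$ blocks. The evolution operator of the network is
\[
U=S_1S_2 ,
\]
and $\nu$ denotes the law of its eigen-angles. For $\beta=4$ each channel has two components, and each Kramers pair of eigenvalues is counted once.

The classical dynamics is the Markov chain on $\mathcal A$ with transition matrix
\[
M_{AA'}=\sum_{B\in\mathcal B}\frac{|A\cap B|}{|A|}\,\frac{|B\cap A'|}{|B|},
\]
whose eigenvalues are $1=\mu_0>\mu_1\ge\mu_2\ge\dots\ge0$. The Heisenberg time is $N$. The counterpart of \eqref{primes} is
\begin{equation}\label{Lambda}
\sum_{t\ge1}t\,e^{-xt}\Tr M^t=\frac1{x^2}-\Lambda+O(x),\qquad
\Lambda=\frac1{12}-\sum_{j\ge1}\frac{\mu_j}{(1-\mu_j)^2}.
\end{equation}

Given a rotation invariant law $\nu_*$ of $N$ angles, scale and thin the points as above. Let $P^{\nu_*}_\xi(k;\cdot)$ be the law of the distance from a typical retained point to its $(k+1)$-st retained successor. We write $O(N^{-\infty})$ for a quantity smaller than every fixed power of $1/N$.

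\begin{theorem}\label{T1}
There are absolute constants $c_0,C_0>0$ with the following property. Fix $\beta\in\{1,2,4\}$, $k\ge0$, $0<\xi\le1$ and $s_0>0$. Uniformly over networks with $\delta\ge N^{-c_0}$ and intervals $I\subset[0,s_0]$,
\begin{multline}\label{main}
P^\nu_\xi(k;I)=\int_I\Big(p_{\beta,\xi}(k;s)+\frac{12\Lambda}{N^2}\,r_{\beta,\xi}(k;s)\Big)ds\\
+O\big(|I|\,\LL^{C_0}N^{-3}\big)+O(N^{-\infty}).
\end{multline}
\end{theorem}

Thus the effective size is $N/\sqrt{12\Lambda}$, just as proposed for the Riemann zeros. The formula also holds when $\Lambda\le0$. Because of the factor $|I|$, it describes histograms with bins as narrow as any fixed power of $1/N$. The hypothesis $\delta\ge N^{-c_0}$ is in force from now on.

The Riemann zeros form a single spectrum, with no ensemble to average over. To obtain a comparable statement, freeze $S=(S_1,S_2)$ and give channel $x$ a length $L_x$. This defines a quantum graph \cite{KSm}, whose levels are the real solutions $E$ of
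\begin{equation}\label{secular}
\det\big(1-S_1e^{iEL}S_2e^{iEL}\big)=0,\qquad L={\rm diag}(L_x).
\end{equation}
They are the eigenvalues of $-i\,d/dx$ on the directed edges, with vertex conditions given by $S$. Let $\nu_S$ be the law of the eigen-angles of $S_1DS_2D$, where $D$ is diagonal with one independent uniform phase for each channel.

\begin{theorem}\label{T2}
Outside a set of $S$ of probability $O(N^{-\infty})$, the following hold.
\begin{itemize}
\item[(a)] Formula \eqref{main} is valid for $\nu_S$, with $N^{-9/4}$ in place of $N^{-3}$.
\item[(b)] Let $L_1,\dots,L_N\in[1,1+N^{-5}]$ be rationally independent. Consider the empirical distribution of the $k$-th next neighbour spacings of the levels \eqref{secular} in $[0,E]$, scaled by the mean density. Each of its limit points as $E\to\infty$ satisfies \eqref{main} with $\xi=1$ and total error $O(\LL^{C_0}N^{-9/4})$.
\end{itemize}
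\end{theorem}

Both theorems follow from a comparison that is valid to all orders. Let $\mathcal N_s$ be the number of angles in $(0,2\pi s/N]$, and write $\nu_*[\,\cdot\,]$ for an expectation. Let $\nu_0$ be the $\CbE$ of size $N$, and put $\EE_\phi(s)=\nu_0[\phi(\mathcal N_s)]$. This extends to an entire function of $s$. Call $\phi:\mathbb Z_{\ge0}\to\mathbb R$ admissible if $|\phi(0)|,|\phi(1)|\le1$ and its second differences are at most $4$ in modulus.

\begin{theorem}\label{T3}
Let $\nu_*=\nu$ and $\epsilon_N=N^{-1}$, or let $\nu_*=\nu_S$ and $\epsilon_N=N^{-1/4}$ with $S$ outside a set of probability $O(N^{-\infty})$. There is a linear differential operator $\DD$ in $s$, depending on $\nu_*$ but not on $\phi$, such that
\begin{equation}\label{all}
\nu_*[\phi(\mathcal N_s)]=\DD\EE_\phi(s)+O(N^{-\infty})
\end{equation}
uniformly for admissible $\phi$ and $0\le s\le s_0$. Moreover, uniformly for such $\phi$ and for complex $|s|\le s_0$,
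\begin{equation}\label{first}
\DD\EE_\phi(s)=\EE_\phi(s)+\frac{1-12\Lambda}{6\beta N^2}\,s^2\EE_\phi''(s)+O\big(\LL^{C_0}\epsilon_NN^{-2}\big).
\end{equation}
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{S2} computes the variance of $\Tr U^t$ for short times, which is Berry's diagonal approximation \cite{Be}. The main difficulty lies at times of order $N$ and beyond. We expand local statistics in spherical functions and show that all terms of high degree are negligible. The input, proved in Section~\ref{S3}, is that in a representation with large Casimir, vectors of small Casimir for the two block diagonal subgroups are almost orthogonal. Section~\ref{S4} sums this estimate over representations by means of a positive definite majorant. Section~\ref{S5} writes the remaining terms as the action of vector fields on the circular ensemble, and Section~\ref{S6} deduces the theorems.

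Some of the ideas have precedents. Group theoretic expansions for quantum maps appear in \cite{NZ}. Overlaps between the invariants of two unitary subgroups are used in the theory of random circuits \cite{CH}; here we need a bound that improves exponentially with the size of the representation. Comparison of local statistics through a change of variables is the idea of the transport method \cite{BFG,FG}.

\subsection{A note on scope}
Nothing is proved here about the Riemann zeros themselves. The method needs wide bundles, so it does not cover graphs of bounded degree. The restriction to nearly equal lengths in Theorem~\ref{T2}(b) is the regime in which level and eigenphase statistics are known to agree \cite{BW}. No attempt is made to optimise $c_0$ and $C_0$.

\section{Traces at short times}\label{S2}

\subsection{Preliminaries}
Throughout, $N$ is large and $c,C$ are positive constants. We use the parameters
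\[
n=\lceil\log N\rceil,\qquad Q=\lceil\exp(\log^3N)\rceil,\qquad T=\lceil\LL^{32}\rceil .
\]
Exponents in expressions $T^C$ are absolute. We take $c_0$ so small that $T^C=o(N^{1/4})$ for each of the finitely many exponents that occur. There are at most $1/\delta$ bundles, and at most $2/\delta$ cavities.

For $\beta=1$ let $\mathcal G={\rm U}(N)$ and $X^\sharp=X^{\rm T}$. For $\beta=4$ let $\mathcal G={\rm U}(2N)$, and let $X^\sharp$ be the quaternion dual. For $\beta=2$ let $\mathcal G={\rm U}(N)\times{\rm U}(N)$, and for $g=(g',g'')$ read $gg^\sharp$ as $g'(g'')^{\rm T}$ and $g^\sharp g$ as $(g'')^{\rm T}g'$. In each case $gg^\sharp$ is a $\CbE$ matrix when $g$ is Haar distributed. Put $H=\{g:gg^\sharp=1\}$.

Let $K_1,K_2\subset\mathcal G$ be the block diagonal subgroups defined by $\mathcal A,\mathcal B$. With $u_1,u_2$ independent and Haar distributed on them, we may take $S_1=u_1^\sharp u_1$ and $S_2=u_2u_2^\sharp$. The matrices $D$ form a torus $\mathbb T\subset K_1\cap K_2$; for $\beta=2$ it is embedded as $(D,D)$. Then
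\begin{equation}\label{radial}
S_1DS_2D\ \text{ has the same spectrum as }\ gg^\sharp,\qquad g=u_1Du_2 .
\end{equation}
It follows that $\nu$ is the average of $\nu_S$, and that $\nu_0$ is the law $\nu$ for the network with one cavity on each side. All these laws are rotation invariant.

With $z_1,\dots,z_N$ the eigenvalues, put $\pp_t=\sum_iz_i^t$. For a finite multiset $\kappa$ of nonzero integers let $\pp_\kappa=\prod_{t\in\kappa}\pp_t$, let $\ell(\kappa)$ be the number of parts, and let $|\kappa|=\sum_{t\in\kappa}|t|$. We denote by $\KK$ the set of all $\kappa$ with sum zero and $|\kappa|\le2T$. Such a $\kappa$ has at most $2T$ parts, each of modulus at most $T$.

The group ${\rm U}(m)$ satisfies a logarithmic Sobolev inequality with constant $C/m$ in the Hilbert--Schmidt metric \cite{MM}. By tensorisation and \cite{AS}, a smooth function $Y$ on $K_1\times K_2$ therefore satisfies
\begin{equation}\label{LSI}
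\|Y-\E Y\|_q\le C\sqrt{q/(\delta N)}\;\big\||\nabla Y|\big\|_q,\qquad q\ge2 .
\end{equation}
Let $W$ be a word of at most $10T$ letters, each of which is $S_1^{\pm1}$, $S_2^{\pm1}$ or a diagonal projection. Call it charged if its net degree in $S_1$ or in $S_2$ is not zero. Then $\E\Tr W=0$, since $S_i$ may be multiplied by a phase. Also $|\nabla\Tr W|\le CT\sqrt N$. Hence
\begin{equation}\label{charged}
\|\Tr W\|_q\le CT\sqrt{q/\delta}\le T^2\qquad(W\text{ charged},\ 2\le q\le3T).
\end{equation}

\subsection{The diagonal approximation}

\begin{prop}\label{Pshort}
Let $\nu_*=\nu$, or let $\nu_*=\nu_S$ with $S$ outside a set of probability at most $e^{-T/2}$. With $\epsilon_N$ as in Theorem~\ref{T3}, we have
\begin{gather}
|\nu_*[\pp_\kappa]|\le T^{4\ell(\kappa)}\qquad(\kappa\in\KK),\label{mom}\\
\nu_*[|\pp_t|^2]=\frac{2t}\beta\Tr M^t+O(T^C\epsilon_N)\qquad(1\le t\le T).\label{var}
\end{gather}
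\end{prop}

\begin{proof}
Let $Z=\max_{1\le t\le T}|\pp_t|$. By \eqref{charged}, $\nu[Z^{2T}]\le T^{4T+1}$. So $\nu_S[Z^{2T}]\le T^{8T}$ except with probability $T^{1-4T}$, and H\"older's inequality gives \eqref{mom}.

We next prove \eqref{var} for $\nu$. Let $\varepsilon=1,0,-1$ for $\beta=1,2,4$. Let $P=P_A$ be the projection onto a cavity $A\in\mathcal A$, and let $e_{ab}$ be the matrix units in that block. By invariance of the circular ensemble, $\E\,\partial_{ab}Y=0$ for the derivations defined by $\partial_{ab}S_1=e_{ab}S_1+\varepsilon^2S_1e_{ab}^\sharp$. Sums over $a,b$ are evaluated by
\begin{gather*}
\sum\Tr(e_{ba}Xe_{ab}X')=\Tr(PX)\Tr(PX'),\qquad
\sum\Tr(e_{ba}Xe_{ab}^\sharp X')=\varepsilon\Tr(PX^\sharp PX'),\\
\sum\Tr(e_{ba}X)\Tr(e_{ab}X')=\Tr(PXPX').
\end{gather*}
When $\varepsilon\ne0$ the operation $\sharp$ simply reverses our words.

Take $Y=\Tr(e_{ba}U^t)\Tr U^{-t}$ and sum over $a,b$. We have $\partial_{ab}\Tr U^{-t}=-(1+\varepsilon^2)t\Tr(e_{ab}U^{-t})$. In the derivative of $U^t$, every term except $e_{ab}U^t$ produces only traces of charged words. So by \eqref{charged},
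\begin{equation}\label{SD1}
\Tr P\cdot\E\big[\Tr(PU^t)\Tr U^{-t}\big]=(1+\varepsilon^2)\,t\;\E\Tr(PU^tPU^{-t})+O(T^C).
\end{equation}

Now let $W=S_1S_2S_1\cdots$ have at most $2T$ letters, let $X,X'$ be projections onto cavities, and take $Y=\Tr(e_{ba}WX'W^{-1}X)$. The terms containing $e_{ab}^\sharp$ give single traces, each $O(N)$. Of the others, the first letter of $W$ gives $\Tr P\cdot\Tr(XPWX'W^{-1})$, and the last letter of $W^{-1}$ gives $-\Tr(PX)\Tr(PWX'W^{-1})$. Each remaining term is a product of two traces, one of which is charged. Dividing by $\Tr P$ and summing over $A$, we get
\[
\frac{\E\Tr(XWX'W^{-1})}{\Tr X}=\sum_{A\in\mathcal A}\frac{\Tr(XP_A)}{\Tr X}\,
\frac{\E\Tr(P_AWX'W^{-1})}{\Tr P_A}+O\Big(\frac{T^C}N\Big).
\]
On the right the first letter of $W$ cancels, because it commutes with $P_A$. The same identity holds with the two partitions interchanged, and the weights on the right sum to one. Iteration gives
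\[
\E\Tr(P_AU^tP_AU^{-t})/\Tr P_A=(M^t)_{AA}+O(T^C/N).
\]
Substitute this in \eqref{SD1}, divide by $\Tr P$ and sum over $A$. Since $\pp_t=\Tr U^t$ for $\beta=1,2$ and $\pp_t=\frac12\Tr U^t$ for $\beta=4$, we obtain \eqref{var} for $\nu$.

Finally, regard $Y=\nu_S[|\pp_t|^2]$ as a function of $(u_1,u_2)$, and put $U_D=S_1DS_2D$. Its gradient in $u_1$ has length at most $Ct\,\|\E_D[\bar\pp_tU_D^t]\|_{\rm HS}$. With $D'$ an independent copy of $D$, the square of this last norm is
\[
\E_{D,D'}\big[\overline{\pp_t(U_D)}\,\pp_t(U_{D'})\Tr(U_D^tU_{D'}^{-t})\big].
\]
The last trace has mean zero in $D'$, and changes by at most $Ct$ when one phase of $D'$ is changed. By the bounded differences inequality its $L^{3T}$ norm is at most $T^C\sqrt N$. With \eqref{charged}, this shows that the gradient has $L^T$ norm at most $T^CN^{1/4}$. The gradient in $u_2$ is treated in the same way, using $S_2DS_1D$. Now \eqref{LSI} gives $\|Y-\E Y\|_T\le T^CN^{-1/4}$. Markov's inequality and a union bound over $t$ complete the proof.
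\end{proof}

\section{Almost orthogonality in large representations}\label{S3}

\subsection{Casimir operators}
In this section $N$ denotes the size of the matrices, so for $\beta=4$ every channel is doubled. Fix a finite dimensional unitary representation of ${\rm U}(N)$. Let $E_{ab}$ be the operator representing $e_{ab}$, so that $E_{ab}^*=E_{ba}$. For $W\subset[N]$ the Casimir operator of the subgroup ${\rm U}(W)$ is
\[
\CC_W=\sum_{a,b\in W}E_{ab}^*E_{ab}.
\]
On the ${\rm U}(W)$-type with highest weight $\sigma$ it takes the value
\begin{equation}\label{cas}
\sum_i\sigma_i^2+\sum_{i<j}(\sigma_i-\sigma_j).
\end{equation}
Writing $|\sigma|=\sum_i|\sigma_i|$, we also have
\begin{equation}\label{height}
\sum_{i<j}(\sigma_i-\sigma_j)=\frac12\sum_{i,j}|\sigma_i-\sigma_j|\ge\frac12|W|\,|\sigma|\qquad\text{if }\sum_i\sigma_i=0 .
\end{equation}
If $W\subset W'$, then $\CC_W$ and $\CC_{W'}$ commute and $0\le\CC_W\le\CC_{W'}$. We say that $\CC_W\le R$ \emph{on} $\psi$ if $\psi$ lies in the range of the spectral projection $\one(\CC_W\le R)$.

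If exactly one of $a,b$ lies in $W$, then $E_{ab}$ transforms under ${\rm U}(W)$ like a vector or a dual vector. It therefore changes one entry of the highest weight by $\pm1$. Otherwise it preserves the type. By \eqref{cas},
\begin{equation}\label{step}
\CC_W\le R\le N^2/2\text{ on }\psi\quad\Longrightarrow\quad\CC_W\le R+6N\text{ on }E_{ab}^*E_{ab}\psi .
\end{equation}

For a vector $\psi$ put $\mathsf d(I,J)=\big(\sum_{a\in I,b\in J}\|E_{ab}\psi\|^2\big)^{1/2}$.

\begin{lemma}\label{Ltri}
Let $I,I',J$ be disjoint, and suppose that $\CC_{I\cup I'}\le x^2$ and $\CC_{I'\cup J}\le y^2$ on $\psi$. Then
\[
|I'|\,\mathsf d(I,J)\le\big(|I\cup I'|+x\big)\,\mathsf d(I',J)+\big(|I'\cup J|+y\big)\,\mathsf d(I,I').
\]
\end{lemma}

\begin{proof}
Let $V_\sigma$ be an irreducible representation of ${\rm U}(m)$. Apply \eqref{cas} to its tensor products with the defining representation and with the dual. This shows that the Hermitian operators $\sum e_{ab}\otimes E_{ba}$ and $\sum e_{ab}\otimes E_{ab}$ on $\mathbb C^m\otimes V_\sigma$ have their eigenvalues among the numbers $\sigma_i+1-i$ and $\sigma_i+m-i$ respectively. Both therefore have norm at most $\max_i|\sigma_i|+m-1$.

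For $a\in I$ and $b\in J$ we have
\[
|I'|\,E_{ab}\psi=\sum_{c\in I'}E_{ac}(E_{cb}\psi)-\sum_{c\in I'}E_{cb}(E_{ac}\psi).
\]
For fixed $b$, the first sum is a block of one of these operators, formed for ${\rm U}(I\cup I')$, applied to $(E_{cb}\psi)_{c\in I'}$. The types occurring in $E_{cb}\psi$ have entries at most $x+1$ in modulus. This gives the first term of the bound. The second sum is treated in the same way for fixed $a$.
\end{proof}

The next lemma turns a bound on a quadratic form into an exponential bound.

\begin{lemma}\label{Lkry}
Let $0\le Y\le1$ be an operator, and let $\mathcal V_0\subset\dots\subset\mathcal V_j$ be subspaces with $Y\mathcal V_i\subset\mathcal V_{i+1}$ for $i<j$. Suppose that $0<\gamma<1$ and $\langle\psi,Y\psi\rangle\ge\gamma\|\psi\|^2$ on $\mathcal V_j$. Then
\[
\|\one(Y\le\gamma/2)\psi\|^2\le\frac2\gamma\,e^{-\gamma j}\|\psi\|^2\qquad(\psi\in\mathcal V_0).
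\]
\end{lemma}

\begin{proof}
Let $\mathsf m$ be the spectral measure of $Y$ in a unit vector $\psi\in\mathcal V_0$. Since $(1-Y)^j\psi\in\mathcal V_j$, we have $\int(y-\gamma)(1-y)^{2j}\,d\mathsf m(y)\ge0$. Hence
\[
\tfrac\gamma2(1-\tfrac\gamma2)^{2j}\,\mathsf m([0,\tfrac\gamma2])\le(1-\gamma)^{2j}\le(1-\tfrac\gamma2)^{4j}.\qedhere
\]
\end{proof}

\subsection{The angle estimate}

\begin{prop}\label{Pangle}
Suppose that $\CC_{[N]}\ge NT$ in the representation, and let $R=N\LL^{18}$. If $\CC_A\le R$ on $v$ for all $A\in\mathcal A$, and $\CC_B\le R$ on $w$ for all $B\in\mathcal B$, then
\[
|\langle v,w\rangle|\le e^{-\LL^9}\|v\|\,\|w\| .
\]
\end{prop}

\begin{proof}
Put $R_1=N\LL^{28}$ and $R_2=N\LL^{31}$. List the cavities of both partitions as $B_1,\dots,B_m$, in such a way that $B_{i+1}$ meets $W_i=B_1\cup\dots\cup B_i$. Each such intersection contains a bundle. We show that the Casimir cannot jump across $(R_1,R_2]$ when a cavity is added, and that it cannot lie in this interval either.

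\emph{Step 1.} Let $W=W_i$ and $B=B_{i+1}$. We claim that
\begin{equation}\label{jump}
\big\|\one(\CC_B\le R_1)\,\one(\CC_{W\cup B}>R_2)\,\one(\CC_W\le R_1)\big\|\le e^{-\LL^{10}} .
\end{equation}
It suffices to work in an irreducible representation of ${\rm U}(W\cup B)$ with Casimir $y^2>R_2$. Put $\gamma=\delta^2/34$ and $x^2=2R_1$, so that $x^2\le\gamma\min(N^2,y^2)$. Let $\psi$ be a unit vector with $\CC_W\le x^2$ on $\psi$, and put $b^2=\langle\psi,\CC_B\psi\rangle$. Apply Lemma~\ref{Ltri} with $I'=W\cap B$. Both $\mathsf d(W\setminus B,B\setminus W)$ and $\mathsf d(B\setminus W,W\setminus B)$ are at most
\[
\frac{(N+x)b+(N+y)x}{\delta N}\le\frac2\delta\big(b+\sqrt\gamma\,y\big).
\]
Consequently
\[
y^2\le x^2+b^2+16\delta^{-2}(b^2+\gamma y^2)\le17\delta^{-2}b^2+y^2/2,
\]
that is, $b^2\ge\gamma y^2$. By \eqref{step}, Lemma~\ref{Lkry} applies with $Y=\CC_B/y^2$, with $\mathcal V_l$ the range of $\one(\CC_W\le R_1+6Nl)$, and with $j=\lfloor R_1/6N\rfloor$. Since $R_1/y^2\le\gamma/2$, this proves \eqref{jump}.

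\emph{Step 2.} Let $W=W_i$, and consider an irreducible representation of ${\rm U}(W)$ with Casimir $y^2\in(R_1,R_2]$. Suppose that $v',w'$ satisfy the hypotheses on $v,w$ for the cavities $B_1,\dots,B_i$. We claim that
\begin{equation}\label{window}
|\langle v',w'\rangle|\le e^{-\LL^{10}}\|v'\|\,\|w'\| .
\end{equation}
Put $n_0=\lceil\delta N\rceil$, so that $y\le n_0$. For disjoint subsets of $W$ of size $n_0$, and for any $\psi$, Lemma~\ref{Ltri} gives
\[
\mathsf d(I,J)\le3\,\mathsf d(I,I')+3\,\mathsf d(I',J).
\]
Put $b^2=\sum_{l\le i}\langle\psi,\CC_{B_l}\psi\rangle$. Any two bundles in $W$ are joined by a chain of at most $1/\delta$ distinct bundles, in which consecutive members lie in a common $B_l$ with $l\le i$. Choose a subset of size $n_0$ in each member, and bisect the chain repeatedly. For $I,J$ of size $n_0$ in different bundles we obtain
\[
\mathsf d(I,J)\le6^{\lceil\log_2(1/\delta)\rceil}b\le6\delta^{-3}b .
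\]
The bundles are covered by at most $2/\delta$ such subsets, and pairs of indices in a common bundle contribute at most $b^2$ to $\langle\psi,\CC_W\psi\rangle$. Therefore
\begin{equation}\label{poinc}
\sum_{l\le i}\CC_{B_l}\ge2\gamma y^2,\qquad\text{where now }\gamma=\delta^8/290 .
\end{equation}

Let $Y=y^{-2}\sum\CC_{B_l}$, the sum being over those $l\le i$ with $B_l\in\mathcal B$. These cavities are disjoint, so $0\le Y\le1$. Let $\mathcal V_h$ be the space on which $\CC_{B_l}\le R+6Nh$ for all $l\le i$ with $B_l\in\mathcal A$, and let $j=\lfloor R/6N\rfloor$. We have $2R/(\delta y^2)\le\gamma$. So \eqref{poinc} gives $\langle\psi,Y\psi\rangle\ge\gamma\|\psi\|^2$ on $\mathcal V_j$, while $Y\le\gamma/2$ on $w'$. Now \eqref{window} follows from \eqref{step} and Lemma~\ref{Lkry}.

\emph{Step 3.} The projections $\Pi_i=\one(\CC_{W_i}\le R_2)$ commute and decrease with $i$, and $\Pi_m=0$. Thus
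\[
1=(1-\Pi_1)+\sum_{i<m}(1-\Pi_{i+1})\Big(\one(\CC_{W_i}\le R_1)+\one(R_1<\CC_{W_i}\le R_2)\Big).
\]
Insert this in $\langle v,w\rangle$. The first term annihilates $v$ or $w$. In the $i$-th summand, the first part is bounded by \eqref{jump}, since $\CC_{B_{i+1}}\le R_1$ on $v$ or on $w$. The second part is a projection commuting with ${\rm U}(W_i)$, so it is bounded by \eqref{window}. The total is at most $2me^{-\LL^{10}}\|v\|\|w\|$.
\end{proof}

\section{Expansion in spherical functions}\label{S4}

\subsection{Preliminaries}
For $\lambda\in\mathbb Z^N$ with nonincreasing entries, let $\Phi_\lambda(z)$ be the Jack Laurent polynomial with parameter $2/\beta$, normalised to equal $1$ at $z=(1,\dots,1)$. We use the following standard facts \cite[Ch.~VI.10 and Ch.~VII]{Ma}.
\begin{itemize}
\item[(i)] $(\mathcal G,H)$ is a Gelfand pair. If $z$ is the spectrum of $gg^\sharp$, then $\Phi_\lambda(z)=\langle\mathsf e_\lambda,\rho_\lambda(g)\mathsf e_\lambda\rangle$, where $\rho_\lambda$ is irreducible and $\mathsf e_\lambda$ is an $H$-fixed unit vector. The highest weight of $\rho_\lambda$ is $2\lambda$ for $\beta=1$, is $\lambda$ on each factor for $\beta=2$, and is $(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$ for $\beta=4$.
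\item[(ii)] The $\Phi_\lambda$ are orthogonal for $\nu_0$. They are triangular in the monomial symmetric functions with respect to dominance order.
\item[(iii)] The coefficients of $b^j$ in $\prod_i(1+bz_i)$ and in $\prod_i(1-bz_i)^{-\beta/2}$ are nonnegative multiples of single $\Phi_\lambda$.
\end{itemize}
Since $2T\le N$, (ii) shows that
\[
\mathcal P_T:={\rm span}\{\pp_\kappa:\kappa\in\KK\}={\rm span}\Big\{\Phi_\lambda:\sum\lambda_i=0,\ |\lambda|\le2T\Big\}.
\]
For a symmetric Laurent polynomial $F=\sum F_\lambda\Phi_\lambda$ that is homogeneous of degree zero, let $F^{\rm high}$ be the part with $|\lambda|>2T$. Let $\KK^*$ be the set of multisets $\kappa$ with sum zero, $\ell(\kappa)\le n$ and $|\kappa|\le nQ$. Our aim is to show that $\pp_\kappa^{\rm high}$ has negligible expectation for all $\kappa\in\KK^*$.

\subsection{A positive definite majorant}
Write $F\ll G$ if $|F_\lambda|\le G_\lambda$ for all $\lambda$. Decomposing $\mathsf e_\lambda\otimes\mathsf e_{\lambda'}$ shows that $\Phi_\lambda\Phi_{\lambda'}$ has nonnegative coefficients. Hence the relation $\ll$ is preserved under products. It is also preserved under complex conjugation. Put
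\[
b=1-\frac1{2nQ},\qquad\Gamma=\prod_{i=1}^N\Big(\frac{1+bz_i}{1-bz_i}\Big)^2,\qquad G=2N^n|\Gamma|^{2n}.
\]
By (iii), and since $4/\beta$ is an integer, $\Gamma$ and $G$ have nonnegative summable coefficients and $1\ll\Gamma$. We regard $G$ as a function on $\mathcal G$ by (i).

\begin{lemma}\label{Lmaj}
We have $\pp_\kappa\ll G$ for $\kappa\in\KK^*$, and $\|G\|_{L^2(K_i)}\le e^{C\LL^5}$ for $i=1,2$.
\end{lemma}

\begin{proof}
With $e_j$ the elementary symmetric polynomials,
\begin{equation}\label{newton}
\sum_{t\ge1}b^t\pp_t=\Big(\sum_{j=1}^N(-1)^{j-1}j\,b^je_j\Big)\prod_i(1-bz_i)^{-1}.
\end{equation}
Write the last factor as $\prod(1-bz_i)\prod(1-bz_i)^{-2}$. Then (iii) gives $b^t\pp_t\ll N\Gamma$. Since $b^{-|\kappa|}\le2$, the first claim follows.

For Haar distributed $u\in K_i$, the spectrum of $uu^\sharp$ is a union of at most $1/\delta$ independent circular ensembles. So it suffices to prove $\E\exp\sum f(\theta_j)\le\exp(C\log^5N)$ in a $\CbE$ of arbitrary size $m$, where
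\[
f(\theta)=8n\log\big|(1+be^{i\theta})/(1-be^{i\theta})\big| .
\]
This function has mean zero and total variation $V\le Cn\log Q$, and its Fourier coefficients satisfy $\sum_{t\ge1}t|\hat f_t|^2\le Cn^2\log Q$. In the CUE the expectation is a Toeplitz determinant. It is at most its strong Szeg\H{o} limit $\exp\sum_{t\ge1}t|\hat f_t|^2$ \cite[Ch.~6]{Si}.

For the other two ensembles we use the inter-relations
\[
{\rm alt}({\rm COE}_m\cup{\rm COE}_m)={\rm CUE}_m,\qquad{\rm alt}\,{\rm COE}_{2m}={\rm CSE}_m
\]
of \cite{Gu,MD}, where alt retains every second point. The sums of $f$ over two interlacing configurations differ by at most $V$. Hence
\[
\big(\E_{{\rm COE}_m}e^{\sum f}\big)^2\le e^V\,\E_{{\rm CUE}_m}e^{2\sum f},\qquad
\E_{{\rm CSE}_m}e^{\sum f}\le e^{V}\,\E_{{\rm COE}_{2m}}e^{\frac12\sum f},
\]
which reduces both cases to the CUE.
\end{proof}

\subsection{Vectors fixed by the torus}
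An irreducible representation $\sigma$ of $K_i$ is specified by a highest weight for each unitary factor of $K_i$. Let $\|\sigma\|$ be the largest $\ell^1$ norm of these weights. Let $d_\sigma$ be the dimension, and let $\zeta_\sigma d_\sigma$ be the dimension of the subspace fixed by $\mathbb T$. We call $\sigma$ spherical if it has a nonzero vector fixed by $K_i\cap H$. For $\beta=2$ this forces the two weights attached to each cavity to be equal.

\begin{lemma}\label{Lzero}
If $\sigma$ is spherical, then $\zeta_\sigma\le e^{-c\|\sigma\|}+Ce^{-c\delta N}$.
\end{lemma}

\begin{proof}
Take a factor ${\rm U}(m)$ whose highest weight $\alpha$ has $|\alpha|=\|\sigma\|$; note that $m\ge\delta N$. The torus contains the scalar matrices on that cavity, so $\zeta_\sigma=0$ unless $\sum\alpha_j=0$. Assume the latter. Since $\zeta_\sigma$ is the average of the normalised character over $\mathbb T$, it is at most $\E|\chi_\alpha(D)|/\chi_\alpha(1)$, where $D$ now denotes the relevant block.

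A normalised character is the average of any normalised diagonal matrix element over the conjugacy class. Choosing the highest weight vector gives
\[
\zeta_\sigma\le\E\prod_{j=1}^{m-1}|\det Y_j|^{\alpha_j-\alpha_{j+1}} .
\]
Here $Y_j$ is the upper left $j\times j$ corner of $Y=uDu^{-1}$, and $u$ is Haar distributed on ${\rm U}(m)$.

Except with probability $Ce^{-cm}$ we have $|\Tr D|\le m/4$. For such $D$,
\[
\E_u|Y_{11}|^2=\frac{m+|\Tr D|^2}{m(m+1)}\le\frac1{m+1}+\frac1{16},\qquad\E_u|Y_{12}|^2\le\frac1{m-1},
\]
and so $\E_u\|Y_j\|_{\rm HS}^2\le0.6j$ for $j\le m/2$. The function $\|Y_j\|_{\rm HS}$ is $2$-Lipschitz in $u$. By concentration \cite{MM} it exceeds $0.9\sqrt j$ with probability at most $e^{-cmj}$. Otherwise $|\det Y_j|\le0.9^j$, by the arithmetic-geometric mean inequality.

The same applies to the lower right corners, and complementary minors of a unitary matrix have equal modulus. Thus, except with probability $Ce^{-cm}$, we have $|\det Y_j|\le0.9^{j(m-j)/m}$ for every $j$. Finally
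\[
\sum_jj(m-j)(\alpha_j-\alpha_{j+1})=\sum_{i<j}(\alpha_i-\alpha_j)\ge m|\alpha|/2
\]
by \eqref{height}.
\end{proof}

\subsection{Removal of the terms of high degree}

\begin{prop}\label{Phigh}
Let $\nu_*=\nu$, or let $\nu_*=\nu_S$ with $S$ outside a set of probability at most $e^{-\LL^5}$. We have
\begin{equation}\label{high}
|\nu_*[\pp_\kappa^{\rm high}]|\le e^{-\LL^5}\qquad\text{for all }\kappa\in\KK^* .
\end{equation}
\end{prop}

\begin{proof}
Let $F=\pp_\kappa$. Since $\KK^*$ has at most $\exp(C\log^4N)$ elements, it suffices to prove that $\E|\nu_S[F^{\rm high}]|\le e^{-c\LL^6}$.

Let $\Pi_{\mathbb T}$ be the projection onto the $\mathbb T$-fixed vectors. Let $\mathsf e_\lambda^\sigma$ be the component of $\mathsf e_\lambda$ of $K_1$-type $\sigma$, and $\mathsf e_\lambda^{\sigma'}$ its component of $K_2$-type $\sigma'$. Only spherical types occur. By \eqref{radial} and (i), $\nu_S[F^{\rm high}]=\sum_{\sigma,\sigma'}X_{\sigma\sigma'}$, where
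\[
X_{\sigma\sigma'}=\sum_{|\lambda|>2T}F_\lambda\,\big\langle\rho_\lambda(u_1^{-1})\mathsf e_\lambda^\sigma,\ \Pi_{\mathbb T}\,\rho_\lambda(u_2)\mathsf e_\lambda^{\sigma'}\big\rangle .
\]

\emph{The number of terms.} Apply \eqref{newton} to the matrix $gg^\sharp$. It shows that $F$ is a combination of matrix elements of tensor products of at most $2n$ exterior powers and $2n$ symmetric powers. These are powers of the defining representation or its dual, of degree at most $nQ$. Every $\rho_\lambda$ with $F_\lambda\ne0$ is a constituent of such a product, and the description persists on restriction to the unitary group of a cavity. By the Pieri rules, a highest weight that occurs there has at most $2n$ entries above $2n$, at most $2n$ entries below $-2n$, and no entry larger than $Cn^2Q$ in modulus. There are at most $\exp(Cn\log Q)$ such weights. So at most $e^{C\LL^4}$ of the $X_{\sigma\sigma'}$ are nonzero.

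\emph{The weights.} Put $G^\sigma=\sum_\lambda G_\lambda\|\mathsf e_\lambda^\sigma\|^2$. The pair $(K_1,K_1\cap H)$ is a Gelfand pair. Therefore $G|_{K_1}=\sum_\sigma G^\sigma\Phi^\sigma$, where $\Phi^\sigma$ are its spherical functions. These are orthogonal with squared norm $1/d_\sigma$, so Lemma~\ref{Lmaj} gives $G^\sigma\le e^{C\LL^5}d_\sigma^{1/2}$. The same holds for $\sigma'$. By $F\ll G$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{weights}
\sum_\lambda|F_\lambda|\,\|\mathsf e_\lambda^\sigma\|\,\|\mathsf e_\lambda^{\sigma'}\|\le e^{C\LL^5}(d_\sigma d_{\sigma'})^{1/4}.
\end{equation}

\emph{Terms with a large type.} Let $v$ be a unit vector of $K_1$-type $\sigma$, and $w$ a unit vector of $K_2$-type $\sigma'$. By Schur orthogonality, and because $\mathbb T\subset K_2$,
\[
\E\big|\langle\rho(u_1^{-1})v,\Pi_{\mathbb T}\rho(u_2)w\rangle\big|^2\le\frac1{d_\sigma}\E\|\Pi_{\mathbb T}\rho(u_2)w\|^2=\frac{\zeta_{\sigma'}}{d_\sigma}.
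\]
By symmetry the left side is also at most $\zeta_\sigma/d_{\sigma'}$. Take the geometric mean of the two bounds and use \eqref{weights}. The dimensions cancel, leaving
\[
\E|X_{\sigma\sigma'}|\le e^{C\LL^5}(\zeta_\sigma\zeta_{\sigma'})^{1/4}.
\]
By Lemma~\ref{Lzero} this is at most $e^{-c\LL^6}$ if $\|\sigma\|>\LL^6$ or $\|\sigma'\|>\LL^6$.

\emph{Terms with two small types.} Now let $\|\sigma\|,\|\sigma'\|\le\LL^6$. A representation with highest weight $\alpha$ lies in a mixed tensor power with $|\alpha|$ factors, so $d_\sigma,d_{\sigma'}\le e^{C\LL^7}$. The two vectors in the definition of $X_{\sigma\sigma'}$ have $K_1$-type $\sigma$ and $K_2$-type $\sigma'$ respectively. By \eqref{cas} the Casimirs of the corresponding cavities are at most $CN\LL^6$ on them. By (i) and \eqref{height}, the Casimir of $\rho_\lambda$ is at least $T$ times the matrix size. So Proposition~\ref{Pangle} applies; for $\beta=2$ we use the first factor of $\mathcal G$. With \eqref{weights} it gives $|X_{\sigma\sigma'}|\le e^{C\LL^7-\LL^9}$.

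Summing over the pairs $(\sigma,\sigma')$ completes the proof.
\end{proof}

From now on $\nu_*$ is $\nu$, or $\nu_S$ for an $S$ that satisfies \eqref{mom}, \eqref{var} and \eqref{high}. These three properties and rotation invariance are all that will be used.

\section{The terms of low degree}\label{S5}

Introduce the vector fields
\[
\VV_t=\frac{\sgn t}N\sum_iz_i^{1-t}\frac\partial{\partial z_i}=\sum_iv_t(\theta_i)\frac\partial{\partial\theta_i},\qquad v_t(\theta)=-\frac{i\sgn t}N\,e^{-it\theta}.
\]
For $\kappa=\{t_1\le\dots\le t_r\}$ put $\VV_\kappa=\VV_{t_1}\cdots\VV_{t_r}$. Integration by parts gives $\nu_0[F'\,\VV_tF]=\nu_0[F\,\VV_t^\dagger F']$, where $\VV_t^\dagger=-\VV_t-N^{-1}(\sgn t)\,w_{-t}$ and
\[
w_t=t\,\pp_t+\frac\beta2\sum_{i<j}(z_i^t-z_j^t)\frac{z_i+z_j}{z_i-z_j}.
\]
Here $w_t$ is a symmetric Laurent polynomial of degree $t$, whose exponent vectors have $\ell^1$ norm $|t|$. For $\kappa\in\KK$ put $f_\kappa=\VV^\dagger_{t_r}\cdots\VV^\dagger_{t_1}1$. Each factor multiplies the sum of the moduli of the coefficients by at most $N^C$. Hence
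\begin{equation}\label{fk}
\nu_0[\VV_\kappa F]=\nu_0[f_\kappa F],\qquad f_\kappa\in\mathcal P_T,\qquad\|f_\kappa\|_\infty\le N^{CT}.
\end{equation}

\begin{prop}\label{Plow}
There are numbers $c_\kappa$, $\kappa\in\KK$, such that $f=\sum c_\kappa f_\kappa$ satisfies $\nu_*[F]=\nu_0[fF]$ for all $F\in\mathcal P_T$. We have $c_\emptyset=1$, $|c_\kappa|\le2T^{4\ell(\kappa)}$ and
\begin{equation}\label{c2}
c_{\{-t,t\}}=\frac2{\beta t}\big(\Tr M^t-1\big)+O(T^C\epsilon_N).
\end{equation}
\end{prop}

\begin{proof}
For a multiset $\tau$ in which $l$ has multiplicity $m_l$, put $\tilde\pp_\tau=\pp_\tau/\prod_l|l|^{m_l}m_l!$. We have $\VV_t\pp_l=N^{-1}(\sgn t)\,l\,\pp_{l-t}$ and $\pp_0=N$. So $\VV_t\tilde\pp_\tau$ is a sum of terms of two kinds.
\begin{itemize}
\item A \emph{removal}: if $t\in\tau$, one part $t$ is deleted, with coefficient $1$.
\item A \emph{shift}: for each distinct value $l\ne t$ in $\tau$, one part $l$ is replaced by $l-t$. If $\tau'$ is the result, the coefficient is at most $|\tau'|/N$ in modulus.
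\end{itemize}
When $\VV_\kappa$ is applied to $\tilde\pp_\tau$ with $\kappa,\tau\in\KK$, every intermediate multiset has at most $2T$ parts and satisfies $|\tau'|\le4T$.

Give $\mathcal P_T$ the norm $\|\sum a_\tau\tilde\pp_\tau\|=\sum|a_\tau|T^{4\ell(\tau)}$, and define
\[
\Theta F=\sum_{\kappa\in\KK}\nu_0[\VV_\kappa F]\,\tilde\pp_\kappa .
\]
Fix $\tau$, and expand $\Theta\tilde\pp_\tau$ as a sum over $\kappa$ and over sequences of removals and shifts. Consider the terms that have $h$ shifts and end in a multiset with $q$ parts. For these $\ell(\kappa)=\ell(\tau)+h-q$.

The pairs $(t,l)$ of the shifts and the final multiset determine the multiset of removed parts, and hence $\kappa$. The positions of the shifts then determine the term. So there are at most $(2T\cdot8T\cdot2T)^h(8T)^q$ such terms. Each has coefficient at most $(4T/N)^h$, and by \eqref{charged} the expectation of the final monomial is at most $T^{2q}$. Their total norm is therefore at most
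\begin{equation}\label{hq}
(128\,T^8/N)^h\,(8/T)^q\,\|\tilde\pp_\tau\| .
\end{equation}
The only term with $h=q=0$ is $\tilde\pp_\tau$ itself. Hence $\|\Theta-1\|\le\frac12$.

Put $c_\kappa=\nu_*[\Theta^{-1}\tilde\pp_\kappa]$. Then $\nu_*[F]=\sum c_\kappa\nu_0[\VV_\kappa F]$ on $\mathcal P_T$. The bound on $c_\kappa$ follows from \eqref{mom}, and $c_\emptyset=1$ because $\Theta1=1$.

Finally take $F=\tilde\pp_{\{-t,t\}}=|\pp_t|^2/t^2$. The terms without shifts come from $\kappa=\emptyset$ and $\kappa=\{-t,t\}$. By \eqref{hq} the others contribute $O(T^C/N)$. Thus
\[
c_{\{-t,t\}}=t^{-2}\big(\nu_*[|\pp_t|^2]-\nu_0[|\pp_t|^2]\big)+O(T^C/N).
\]
Applying \eqref{var} to $\nu_*$, and to $\nu_0$, for which $\Tr M^t=1$, gives \eqref{c2}.
\end{proof}

The space $\mathcal P_T$ is closed under conjugation, so $\nu_0[fF^{\rm high}]=0$. Propositions~\ref{Phigh} and~\ref{Plow} therefore give
\begin{equation}\label{compare}
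\big|\nu_*[\pp_\kappa]-\nu_0[f\pp_\kappa]\big|\le e^{-\LL^5}\qquad\big(\ell(\kappa)\le n,\ |\kappa|\le nQ\big).
\end{equation}
If the sum of $\kappa$ is not zero, both terms vanish by rotation invariance. Note that the times allowed in \eqref{compare} extend far beyond the Heisenberg time.

\section{Spacing distributions}\label{S6}

In this section constants other than exponents may depend on $s_0$, $k$ and $\xi$.

\subsection{Action of the vector fields on local statistics}
Let $\rho_{(j)}$ be the $j$-point correlation function of $\nu_0$. It is a determinant for $\beta=2$ and a Pfaffian for $\beta=1,4$; see \cite{Dy} or \cite[\S3.1]{FS}. On the sector $\theta_1<\dots<\theta_j<\theta_1+2\pi$, the entries are built from constants and from the function $\sin(N\theta/2)/\sin(\theta/2)$, its derivative and its integral, evaluated at $\theta_a-\theta_b$. For $\beta=4$, $N$ is replaced by $2N$. After the usual scaling of rows and columns, the entries are entire functions of $N(\theta_a-\theta_b)$, bounded on compact sets uniformly in $N$. By Hadamard's inequality, the continuation of $\rho_{(j)}$ from the sector satisfies
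\begin{equation}\label{had}
|\rho_{(j)}|\le(CN\sqrt j)^j
\end{equation}
whenever the complex numbers $N(\theta_a-\theta_b)$ stay in a fixed bounded set.

Newton's series reads $\phi(x)=\sum_j\phi_j\binom xj$, where $\phi_j$ is the $j$-th difference at $0$. For admissible $\phi$ we have
\begin{equation}\label{newt}
|\phi_j|\le2^j,\qquad\Big|\phi(x)-\sum_{j<n}\phi_j\binom xj\Big|\le2^n\binom xn .
\end{equation}
The binomial moment $\nu_0[\binom{\mathcal N_s}j]$ is the integral of $\rho_{(j)}$ over the ordered points of the arc. By \eqref{had} it is entire in $s$, and at most $(C|s|/\sqrt j)^j$ on bounded sets. Hence $\EE_\phi$ is entire and locally bounded, uniformly in $N$ and $\phi$. The scaled entries are analytic in $N^{-2}$, so the same bounds show that \eqref{exp} holds locally uniformly for complex $s$.

Let $\VV_t^{ab}=v_t(a)\partial_a+v_t(b)\partial_b$ act on the endpoints of an arc $(a,b]$. Define
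\[
\DD_\kappa\EE(s)=(-1)^r\,\VV^{ab}_{t_r}\cdots\VV^{ab}_{t_1}\,\EE\Big(\frac{N(b-a)}{2\pi}\Big)\Big|_{a=0,\ b=2\pi s/N},
\qquad\DD=\sum_{\kappa\in\KK}c_\kappa\DD_\kappa .
\]
This $\DD$ is the operator of Theorem~\ref{T3}. Let $\rho_{(j),\kappa}$ be the correlation functions of the signed measure $f_\kappa\nu_0$.

\begin{lemma}\label{Lloc}
Let $\kappa\in\KK$ have $r$ parts, and let $\phi$ be admissible.
\begin{itemize}
\item[(a)] $\nu_0[f_\kappa\,\phi(\mathcal N_s)]=\DD_\kappa\EE_\phi(s)$.
\item[(b)] $|\DD_\kappa\EE_\phi(s)|\le C(20T^2/N)^r$ for complex $|s|\le s_0$.
\item[(c)] $|\rho_{(j),\kappa}|\le(20T^2/N)^r(CN\sqrt j)^j$ almost everywhere on the set where all $j$ points lie in an arc of length $2\pi(s_0+2)/N$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\VV_t'R=-\sum_{a\le j}\partial_{\theta_a}(v_t(\theta_a)R)$. Test \eqref{fk} on smooth $j$-point statistics supported off the diagonals. This gives $\rho_{(j),\kappa}=\VV'_{t_r}\cdots\VV'_{t_1}\rho_{(j)}$ on the sector. The diagonals carry no mass, since $f_\kappa$ is bounded. The vector field is tangent to the faces $\theta_a=\theta_{a+1}$, so the divergence theorem gives
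\[
\int_{a<\theta_1<\dots<\theta_j<b}\VV_t'R=-\VV_t^{ab}\int_{a<\theta_1<\dots<\theta_j<b}R .
\]
Iterating proves (a) for $\phi(x)=\binom xj$, and hence in general.

Let $\Psi$ be a composition of the flows of $Nv_{t_1},\dots,Nv_{t_r}$, for complex times $\eta_1,\dots,\eta_r$ of modulus at most $1/(20T^2)$. In the strip $|{\rm Im}\,\theta|\le1/T$ these fields have modulus at most $e$, and the total time is at most $1/(10T)$. So $\Psi$ is defined and analytic for $|{\rm Im}\,\theta|\le1/(2T)$. There $|\Psi'|\le\exp(e\sum|\eta_it_i|)\le2$, and so $\Psi$ at most doubles distances.

Up to a sign and the factor $N^{-r}$, the quantities in (b) and (c) are the derivatives $\partial_{\eta_1}\cdots\partial_{\eta_r}$ at $\eta=0$ of
\[
\EE_\phi\Big(\frac{N(\Psi(b)-\Psi(a))}{2\pi}\Big)\qquad\text{and}\qquad
\rho_{(j)}\big(\Psi(\theta_1),\dots,\Psi(\theta_j)\big)\prod_a\Psi'(\theta_a),
\]
with the flows composed in the appropriate order. Cauchy's estimate and \eqref{had} give the bounds.
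\end{proof}

At most $(2T)^r$ elements of $\KK$ have $r$ parts. Hence
\begin{equation}\label{sumk}
\sum_{\ell(\kappa)=r}|c_\kappa|\,(20T^2/N)^r\le2\,(40\,T^7/N)^r .
\end{equation}

\subsection{Proof of Theorem~\ref{T3}}
Let $J=(0,2\pi s/N]$, and let $J'$ be $J$ enlarged by $2\pi/N$ at both ends. Let $\omega$ be the convolution of $\one_J$ with the probability density proportional to $\cos^{2Q}(\theta/2)$. It is a trigonometric polynomial of degree at most $Q$, with
\[
0\le\omega\le1,\qquad\int|\omega-\one_J|\le CQ^{-1/2},\qquad\omega\le e^{-\sqrt Q}\ \text{ off }J'.
\]
Put $B_j(\omega)=e_j(\omega(\theta_1),\dots,\omega(\theta_N))$, so that $B_j(\one_J)=\binom{\mathcal N_s}j$. For $j\le n$ we make three comparisons.

First, $|B_j(\omega)-B_j(\one_J)|\le N^{j-1}\sum_i|\omega-\one_J|(\theta_i)$. By rotation invariance, the $\nu_*$-expectation of this is at most $CN^nQ^{-1/2}$.

Second, $B_j(\omega)$ is a polynomial in the statistics $\sum_i\omega(\theta_i)^l$, and the moduli of its coefficients sum to one. It is therefore a combination of the $\pp_\kappa$ in \eqref{compare}, with coefficients of total modulus at most $(N(2Q+1))^n\le e^{C\log^4N}$. So $\nu_*[B_j(\omega)]$ and $\nu_0[fB_j(\omega)]$ differ by at most $e^{-\LL^5/2}$.

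Third, replacing $\omega$ by $\omega\one_{J'}$ changes $\nu_0[fB_j(\omega)]$ by at most $N^{CT}e^{-\sqrt Q}$, by \eqref{fk}. Replacing $\omega\one_{J'}$ by $\one_J$ changes it by at most $C^nNQ^{-1/2}$, by Lemma~\ref{Lloc}(c) and \eqref{sumk}.

Together these give
\[
\nu_*\Big[\binom{\mathcal N_s}j\Big]=\nu_0\Big[f\binom{\mathcal N_s}j\Big]+O\big(e^{-c\log^3N}\big)\qquad(j\le n).
\]
By Lemma~\ref{Lloc}(c) and \eqref{sumk}, the first term on the right is at most $(C/\sqrt j)^j$ in modulus, for every $j\ge1$. Now apply \eqref{newt} under the positive measure $\nu_*$, and sum the full Newton series under $f\nu_0$. The result is
\[
\nu_*[\phi(\mathcal N_s)]=\nu_0[f\phi(\mathcal N_s)]+O\big((C/\sqrt n)^n\big).
\]
Since $n\ge\log N$ the error is $O(N^{-\infty})$, and Lemma~\ref{Lloc}(a) gives \eqref{all}.

We turn to \eqref{first}. No element of $\KK$ has just one part. By Lemma~\ref{Lloc}(b) and \eqref{sumk}, those with three or more parts contribute $O(T^C/N^3)$. Direct differentiation gives
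\[
\DD_{\{-t,t\}}\EE(s)=\pi^{-2}\sin^2(\pi ts/N)\,\EE''(s).
\]
So by \eqref{c2},
\[
\DD\EE_\phi(s)=\EE_\phi(s)+\frac2{\beta N^2}\sum_{t\le T}t\,(\Tr M^t-1)\;s^2\EE_\phi''(s)+O\big(T^C\epsilon_NN^{-2}\big).
\]
The chain $M$ makes two steps of the reversible walk on the cavities with conductances $|A\cap B|/N$. The nonzero conductances are at least $\delta$, and the diameter is at most $1/\delta$. The Poincar\'e inequality by paths gives $1-\mu_1\ge c\delta^2$. The sum may therefore be extended to all $t$ with error $O(N^{-\infty})$, and it then equals $\frac1{12}-\Lambda$. This proves \eqref{first}. \qed

\subsection{Proof of Theorems~\ref{T1} and~\ref{T2}}
Let $\phi(x)$ be the mean of $(k+1-X)_+$, where $X$ is binomial with parameters $x$ and $\xi$. Then $\phi/(k+1)$ is admissible. Extend the scaled and thinned configuration periodically to the line. If $X$ of its points lie in $(0,s]$, then exactly $(k+1-X)_+$ of its points lie in $(-\infty,0]$ and have their $(k+1)$-st successor beyond $s$. Taking expectations,
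\begin{equation}\label{palm}
F(s):=\nu_*[\phi(\mathcal N_s)]=\xi\int_s^\infty P^{\nu_*}_\xi\big(k;(y,\infty)\big)\,dy .
\end{equation}
In particular $F$ is convex, and $\EE_\phi''=\xi\,p^{\CbE}_\xi(k;\cdot)$.

Put $\tilde F={\rm Re}\,\DD\EE_\phi$ on $[0,s_0+1]$. Its second derivative is bounded, by Lemma~\ref{Lloc}(b), \eqref{sumk} and Cauchy's estimate. Also $\tilde F'(0)=\phi_1=-\xi$, because $\nu_0[f\mathcal N_s]=s$ by rotation invariance, and the higher binomial moments are $O(s^2)$.

Suppose that $|F-\tilde F|\le\eta$ on this interval. Convexity bounds the one-sided derivatives of $F$ by difference quotients with step $\sqrt\eta$. They therefore equal $\tilde F'(s)+O(\sqrt\eta)$ on $[0,s_0]$. For $s<\sqrt\eta$, the lower bound comes instead from $F'\ge-\xi$. Thus
\begin{equation}\label{diff}
P^{\nu_*}_\xi(k;I)=\frac1\xi\int_I\tilde F''(s)\,ds+O(\sqrt\eta).
\end{equation}
By \eqref{all} we may take $\eta=O(N^{-\infty})$. Since \eqref{first} holds for complex $s$, it may be differentiated twice:
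\[
\frac{\tilde F''(s)}\xi=p^{\CbE}_\xi(k;s)+\frac{1-12\Lambda}{6\beta N^2}\frac{d^2}{ds^2}\Big(s^2p^{\CbE}_\xi(k;s)\Big)+O\big(\LL^{C_0}\epsilon_NN^{-2}\big).
\]
Insert \eqref{exp} and \eqref{FS}, noting that $|\Lambda|\le C\delta^{-5}$. The coefficient of $N^{-2}r_{\beta,\xi}$ is $1-(1-12\Lambda)=12\Lambda$. This proves Theorem~\ref{T1} and Theorem~\ref{T2}(a).

For Theorem~\ref{T2}(b), take $\xi=1$ and $\eta=N^{-5}$. The levels \eqref{secular} are the values of $E$ at which an eigen-angle of $U(E)=S_1e^{iEL}S_2e^{iEL}$ passes through $0$. The matrix $-iU^{-1}U'$ is the sum of $L$ and a unitary conjugate of $L$. So every eigen-angle moves with velocity in $[2,2+2\eta]$, and the mean density of levels is $\sum L_x/\pi$.

It follows that the number of levels within $s$ mean spacings above $E$ lies between the numbers of eigen-angles of $U(E)$ in two arcs ending at $0$, of scaled lengths $s/(1+\eta)$ and $s(1+\eta)$. By Weyl's theorem $e^{iEL}$ is equidistributed in $\mathbb T$, and the two counts are almost everywhere continuous there. The counting identity behind \eqref{palm} also holds for averages over $E$, up to a vanishing boundary term. Hence every limit point $P$ of the empirical spacing distribution satisfies
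\[
F\big(s(1+\eta)\big)\le\int_s^\infty P\big((y,\infty)\big)\,dy\le F\big(s/(1+\eta)\big),
\]
with $F$ formed from $\nu_S$. The middle term is thus within $O(\eta)$ of $\tilde F(s)$. So \eqref{diff} holds for $P$ with error $O(N^{-5/2})$, and (b) follows. \qed

\subsection{Examples}

\begin{remark}
Take two cavities of size $N/2$ on each side, joined by bundles of sizes $wN/2$ and $(1-w)N/2$. There is one nontrivial eigenvalue, $\mu=(1-2w)^2$, and $12\Lambda=1-12\mu/(1-\mu)^2$. At $w=1/2$ the correction is that of the circular ensemble of size $N$. At $\mu=7-4\sqrt3$ it vanishes, simultaneously for all $\beta$, $k$ and $\xi$. For weaker coupling it has the opposite sign.
\end{remark}

\begin{remark}
The choice $\phi(x)=\binom x2$ is admissible. The argument leading to \eqref{diff} then shows that the scaled two-point function, integrated over intervals as in \eqref{main}, is
\[
\Big(1+\frac2{\beta N^2}\sum_{j\ge1}\frac{\mu_j}{(1-\mu_j)^2}\,\frac{d^2}{ds^2}s^2\Big)R_2^{\CbE}(s),
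\]
where $R_2^{\CbE}$ is that of the circular ensemble. Suppose that the cavities are the sites of a discrete torus of dimension $d\le3$ and large even side $l$, with equal bundles between neighbours. Then $\delta=1/(dl^d)$, and the sum is asymptotic to
\[
\frac{d^2l^4}{(2\pi)^4}\sum_{m\in\mathbb Z^d\setminus\{0\}}|m|^{-4}.
\]
This is the correction of order the inverse square of the Thouless conductance predicted by Kravtsov and Mirlin \cite[Eq.~(18)]{KM}, here with periodic boundary conditions. It holds in all three symmetry classes for $l$ up to a small power of $N$, and by Theorem~\ref{T1} it extends to every spacing distribution.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} S.~Aida and D.~Stroock, Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities, Math. Res. Lett. 1 (1994), 75--86.
\bibitem{AA} A.~V.~Andreev and B.~L.~Altshuler, Spectral statistics beyond random matrix theory, Phys. Rev. Lett. 75 (1995), 902--905.
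\bibitem{BFG} F.~Bekerman, A.~Figalli and A.~Guionnet, Transport maps for $\beta$-matrix models and universality, Comm. Math. Phys. 338 (2015), 589--619.
\bibitem{BW} G.~Berkolaiko and B.~Winn, Relationship between scattering matrix and spectrum of quantum graphs, arXiv:0801.4104.
\bibitem{Be} M.~V.~Berry, Semiclassical theory of spectral rigidity, Proc. R. Soc. A 400 (1985), 229--251.
\bibitem{BBLM} E.~Bogomolny, O.~Bohigas, P.~Leboeuf and A.~G.~Monastra, On the spacing distribution of the Riemann zeros: corrections to the asymptotic result, J. Phys. A 39 (2006), 10743--10754.
\bibitem{BK} E.~Bogomolny and J.~P.~Keating, Gutzwiller's trace formula and spectral statistics: beyond the diagonal approximation, Phys. Rev. Lett. 77 (1996), 1472--1475.
\bibitem{BGS} O.~Bohigas, M.-J.~Giannoni and C.~Schmit, Characterization of chaotic quantum spectra and universality of level fluctuation laws, Phys. Rev. Lett. 52 (1984), 1--4.
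\bibitem{BFM} F.~Bornemann, P.~J.~Forrester and A.~Mays, Finite size effects for spacing distributions in random matrix theory: circular ensembles and Riemann zeros, arXiv:1608.04638.
\bibitem{BH} P.~Bourgade and J.~Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.
\bibitem{CH} C.-F.~Chen, J.~Haah, J.~Haferkamp, Y.~Liu, T.~Metger and X.~Tan, Incompressibility and spectral gaps of random circuits, arXiv:2406.07478.
\bibitem{Dy} F.~J.~Dyson, Correlations between eigenvalues of a random matrix, Comm. Math. Phys. 19 (1970), 235--250.
\bibitem{FG} A.~Figalli and A.~Guionnet, Universality in several-matrix models via approximate transport maps, Acta Math. 217 (2016), 81--176.
\bibitem{FM} P.~J.~Forrester and A.~Mays, Finite-size corrections in random matrix theory and Odlyzko's dataset for the Riemann zeros, Proc. R. Soc. A 471 (2015), 20150436.
\bibitem{FS} P.~J.~Forrester and B.-J.~Shen, Finite size corrections in the bulk for circular $\beta$ ensembles, arXiv:2505.09865.
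\bibitem{GA} S.~Gnutzmann and A.~Altland, Spectral correlations of individual quantum graphs, arXiv:nlin/0508009.
\bibitem{Gu} J.~Gunson, Proof of a conjecture by Dyson in the statistical theory of energy levels, J. Math. Phys. 3 (1962), 752--753.
\bibitem{KSc} T.~Kottos and H.~Schanz, Quantum graphs: a model for quantum chaos, Physica E 9 (2001), 523--530.
\bibitem{KSm} T.~Kottos and U.~Smilansky, Periodic orbit theory and spectral statistics for quantum graphs, Ann. Phys. 274 (1999), 76--124.
\bibitem{KM} V.~E.~Kravtsov and A.~D.~Mirlin, Level statistics in a metallic sample: corrections to the Wigner--Dyson distribution, arXiv:cond-mat/9408072.
\bibitem{Ma} I.~G.~Macdonald, Symmetric functions and Hall polynomials, 2nd ed., Oxford, 1995.
\bibitem{MO} A.~Maltsev and M.~Osman, Mesoscopic linear statistics for two ensembles of random generalised quantum graphs, arXiv:2607.02356.
\bibitem{MM} E.~Meckes and M.~Meckes, Spectral measures of powers of random matrices, Electron. Commun. Probab. 18 (2013), no.~78.
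\bibitem{MD} M.~L.~Mehta and F.~J.~Dyson, Statistical theory of the energy levels of complex systems V, J. Math. Phys. 4 (1963), 713--719.
\bibitem{NZ} S.~Nonnenmacher and M.~R.~Zirnbauer, Det-Det correlations for quantum maps: dual pair and saddle-point analyses, arXiv:math-ph/0109025.
\bibitem{Sh} T.~Shcherbina, Universality of the local regime for the block band matrices with a finite number of blocks, arXiv:1309.2120.
\bibitem{Si} B.~Simon, Orthogonal polynomials on the unit circle, Part 1, AMS, 2005.
\bibitem{YY} H.-T.~Yau and J.~Yin, Delocalization of one-dimensional random band matrices, arXiv:2501.01718.
\end{thebibliography}

\end{document}
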